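# Small-$x$ resummed $K$-factors to all orders in the running coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the running of the coupling enters small $x$ resummed deep-inelastic structure functions, and the $K$-factors obtained by holding $F_2$ and $F_L$ fixed at a scale $Q_0$. To all orders in the running coupling corrections, each coefficient function is an affine function $A+B\gamma$ of the resummed anomalous dimension, with $A$ and $B$ regular at the BFKL branch point. We construct $A$ and $B$ for a general kernel. For the leading-order kernel we prove an error bound which is uniform through the poles of $\gamma$. The two prescriptions in current use both fail at the leading pole: one turns it into an essential singularity, and the other misses its residue by a factor which tends to 4.7 at weak coupling. In the $K$-factors this pole cancels, and is replaced by one close to the zero of $\gamma$.

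### Small $x$ resummation with running coupling

When the energy of a collision is far above its hard scale, each power of $\alpha_s$ can be accompanied by a large logarithm of $x$. These logarithms affect the structure functions measured at HERA, and they reach LHC predictions through the parton distributions.

Rojo, Altarelli, Ball and Forte [1] estimated their impact by means of $K$-factors. They fixed $F_2$ and $F_L$ at $Q_0=3$ GeV, evolved them with and without resummation, and found a suppression of a few percent. The underlying formalism [2] has since been implemented in the HELL code [3], used in parton fits [4], and further improved [5].

The running of the coupling is essential in this formalism. At fixed coupling the anomalous dimension has a square-root branch point. Successive running coupling corrections are increasingly singular there, and their sum replaces the branch point by a pole [6–9].

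For coefficient functions this sum has not been controlled in the same way. They depend on all derivatives of the gluon with respect to $\ln Q^2$, and Refs. [2,3,5,10] model these derivatives on a one-loop form of the evolution. Two exact representations are known, but each has a restriction. The convolution over the gluon virtuality [3] needs the gluon at all scales, including the infrared. The ratio of Mellin integrals used by Thorne [9] needs a special dependence of the kernel on the coupling.

In this paper we replace the model by an expansion which involves only $\alpha_s(Q^2)$, applies to a general kernel, and has no singularity of its own at the branch point. We then work out the consequences for the $K$-factors. The tools are standard in other contexts: Weierstrass division of operators [11], and the method of coalescing saddle points with Bleistein's integration by parts [12].

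### Small $x$ resummed coefficient functions

Let $t=\ln(Q^2/\Lambda^2)$, let a dot denote $\partial_t$, and let $N$ be conjugate to $x$, with the small $x$ singularities at $N=0$. High-energy factorization [2,13] gives the contribution of the large eigenvector to a structure function as

$$L(t,\partial_t)\,G=0,\qquad F^+=h(t,\partial_t)\,G .\tag{1}$$

Here $G(N,t)$ is the gluon and $h(t,M)$ is the impact factor. The function $L(t,M)$ equals $\chi(\alpha_s(t),M,N)-N$, up to a nonvanishing factor, where $\chi$ is the BFKL kernel. The kernel may be of any order and may be collinearly resummed. All couplings are written to the left of the derivatives. The anomalous dimension is $\gamma=\dot G/G$ and the coefficient function is $C=F^+/G$.

For any function $p(t,M)$, Taylor expansion of $G(t+\tau)/G(t)$ gives

$$[p]\equiv\frac{p(t,\partial_t)G}{G}
=p(t,\gamma+\partial_\tau)\exp\Big(\sum_{j\ge1}\frac{\tau^{j+1}\partial_t^j\gamma}{(j+1)!}\Big)\Big|_{\tau=0}
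=p(t,\gamma)+\tfrac12\dot\gamma\,\partial_M^2p(t,\gamma)+\dots\tag{2}$$

Each $t$ derivative brings a factor $\beta_0\alpha_s$, so we define the order of a term as its number of $t$ derivatives. Every order of Eq. (2) is a finite sum. The equation $[L]=0$ is the running coupling duality [14], and $C=[h]$.

The usual expansion is built around one zero $M_1$ of $L$. It fails when $M_1$ meets a second zero $M_2$, which is what happens at the branch point. We therefore keep both zeros.

**Result 1.** *Let $L$ and $h$ be holomorphic for $(\alpha_s,N)$ in a domain $\Omega$ and $M$ in a neighbourhood of a closed bounded simply connected region $\mathcal D$. Suppose that $L$ has two zeros $M_1,M_2$ inside $\mathcal D$, counted with multiplicity, and none on its boundary. Then, to all orders,*

$$C=A+B\gamma,\qquad A=\sum_{n\ge0}A_n,\quad B=\sum_{n\ge0}B_n .\tag{3}$$

*The terms $A_n$ and $B_n$ are of order $n$. They are holomorphic throughout $\Omega$, including the points where $M_1=M_2$.*

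To prove this, set $P(M)=(M-M_1)(M-M_2)$. The sums $M_1^k+M_2^k$ are contour integrals of $z^k\partial_zL/L$, so the coefficients of $P$ are holomorphic in $\Omega$. The ratio $L/P$ is holomorphic and has no zeros. Cauchy's formula then divides any holomorphic $p$ as $p=a+bM+qL$, with

$$a+bM=\oint_{\partial\mathcal D}\frac{dz}{2\pi i}\,\frac{z+M-M_1-M_2}{P(z)}\,p(z),\qquad
q=\frac{P(M)}{L(M)}\oint_{\partial\mathcal D}\frac{dz}{2\pi i}\,\frac{p(z)}{(z-M)P(z)} .\tag{4}$$

These expressions are holomorphic in all variables. The function $a+bM$ is the chord of $p$ through $M_1$ and $M_2$.

By the Leibniz rule, the operator product $q(t,\partial_t)L(t,\partial_t)$ corresponds to the function

$$q\circ L=\sum_{k\ge0}\frac1{k!}\,\partial_M^kq\;\partial_t^kL .$$

Since $L$ annihilates $G$, we have $[q\circ L]=0$. Now start from $p_0=h$ and use Eq. (4) to define recursively

$$p_n=A_n+B_nM+q_nL,\qquad p_{n+1}=-\sum_{k=1}^{n+1}\frac1{k!}\,\partial_M^kq_{n+1-k}\;\partial_t^kL .\tag{5}$$

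Division and differentiation preserve holomorphy. Summing over $n$ gives

$$h=A+BM+\Big(\sum_n q_n\Big)\circ L$$

order by order. Taking the bracket of both sides proves Eq. (3). ∎

The first two orders are explicit. At lowest order the fixed coupling value $h(\gamma)$ is replaced by the chord,

$$A_0+B_0\gamma=\frac{(M_2-\gamma)\,h(M_1)+(\gamma-M_1)\,h(M_2)}{M_2-M_1}.\tag{6}$$

The next term $A_1+B_1\gamma$ is the same expression with $h(M_i)$ replaced by

$$p_1(M_i)=-\dot L\,\frac{h''L'-(h'-B_0)L''}{2L'^2}\bigg|_{M_i},\tag{7}$$

where primes denote $\partial_M$.

As a check, $[L]=0$ gives $\gamma=M_1+\gamma^{(1)}+\dots$, with $\gamma^{(1)}=-L''\dot M_1/2L'$ and $\dot M_1=-\dot L/L'$. The first-order part of Eq. (3) is then

$$p_1(M_1)+B_0\gamma^{(1)}=h'\gamma^{(1)}+\tfrac12h''\dot M_1,$$

in agreement with Eq. (2).

Thus all the branch point singularities in the expansion of $C$ are those of $\gamma$, multiplied by a regular series. Once $\gamma$ has been resummed, no further resummation of these singularities is needed.

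The hypothesis of Result 1 holds near the branch point whenever the kernel has a nondegenerate minimum at which $h$ is regular. At larger $N$, the second zero may meet a pole of $h$. The resulting poles of $A_n$ and $B_n$ cancel order by order in Eq. (3), because $C$ does not have them. In a truncation at order $n$ their principal parts are therefore of order $n+1$, and they can be subtracted without loss of accuracy.

### Uniform accuracy at small $N$

Result 1 is an identity between series. We now show, for the leading-order kernel, that its truncations approximate the true coefficient function even where $\gamma$ diverges.

Write $\bar\alpha_s=N_c\alpha_s/\pi=1/(bt)$ and define

$$\epsilon=bN,\qquad s=\epsilon t=N/\bar\alpha_s,\qquad u=M(1-M).$$

The kernel is

$$\chi_0=\sum_{k\ge0}\Big(\frac1{k+M}+\frac1{k+1-M}-\frac2{k+1}\Big)=\sum_{k\ge0}\Big(\frac{2k+1}{u+k(k+1)}-\frac2{k+1}\Big).\tag{8}$$

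The unintegrated gluon $\dot G$ satisfies $N\dot G=\bar\alpha_s\chi_0(\partial_t)\dot G$, so we take $L=M(\chi_0-s)$. The perturbative solution is $G=\langle1\rangle$ [6,9], where

$$\langle p\rangle=\int\frac{dM}{2\pi i\,M}\,p(M)\,e^{\phi(M)/\epsilon},\qquad \phi=sM-\int_{1/2}^M\chi_0 .\tag{9}$$

The contour runs upwards in $0<\mathrm{Re}\,M<1/2$. We have $\dot G=\langle M\rangle$ and $F^+=\langle h\rangle$.

**Result 2.** *Let $h(M)$ be holomorphic in the strip $0<\mathrm{Re}\,M<1$ and polynomially bounded on closed substrips. For every compact interval of positive $s$ and every $n$, there is a constant $c_n$ such that, for small $\epsilon>0$,*

$$\Big|F^+-\sum_{k=0}^n(A_kG+B_k\dot G)\Big|\le c_n\,\epsilon^{n+1}\big(|G|+|\dot G|\big).\tag{10}$$

*The error on $C$ is therefore at most $c_n\epsilon^{n+1}(1+|\gamma|)$. At a pole of $\gamma$, the ratio $C/\gamma$ tends to $\sum_{k\le n}B_k+O(\epsilon^{n+1})$.*

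We first locate the zeros of $L$. From Eq. (8),

$$\mathrm{Im}\,\chi_0=\mathrm{Im}\,M\sum_{k\ge0}\big(|k+1-M|^{-2}-|k+M|^{-2}\big).\tag{11}$$

In the strip this vanishes only if $M$ is real or $\mathrm{Re}\,M=1/2$. On the real segment, $\chi_0$ is convex with minimum $s_c=4\ln2$. Along $\mathrm{Re}\,M=1/2$ it decreases from $s_c$ to $-\infty$. Hence $\chi_0-s$ has exactly two zeros in the strip, $M_1$ and $M_2=1-M_1$, with $\mathrm{Re}\,M_1\le1/2$.

Since $\dot L=-\epsilon M$ and $\ddot L=0$, the recursion (5) becomes $p_{k+1}=\epsilon M\partial_Mq_k$. Each $p_k/\epsilon^k$ is independent of $\epsilon$ and holomorphic in the strip. It is also polynomially bounded, uniformly in $s$, because $|\chi_0|\to\infty$ at large $|\mathrm{Im}\,M|$.

On a vertical line, $|e^{\phi/\epsilon}|$ falls like $|\mathrm{Im}\,M|^{(2\mathrm{Re}M-1)/\epsilon}$. For small $\epsilon$ we may therefore integrate by parts, which gives $\langle q_kL\rangle=\langle p_{k+1}\rangle$. Iterating, we obtain the exact identity

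$$F^+=\sum_{k=0}^{m}(A_kG+B_k\dot G)+\langle p_{m+1}\rangle\qquad\text{for every } m.\tag{12}$$

It remains to bound the last term. By Eq. (11), $\mathrm{Re}\,\phi$ decreases with $|\mathrm{Im}\,M|$ on every vertical line to the left of $1/2$. On $\mathrm{Re}\,M=1/2$ it is constant, and its horizontal derivative is $s-\chi_0$. We choose the contour as follows.

- For $s>s_c$, take the vertical line through $M_1$.
- For $s<s_c$, take $\mathrm{Re}\,M=1/2$, displaced slightly to the right between the two zeros and to the left beyond them.
- For $s$ near $s_c$, take the descent path of the local cubic form of $\phi$, continued vertically from a fixed distance.

In each case the integral is dominated by the saddle points. With $E=\exp(\mathrm{Re}\,\phi(M_1)/\epsilon)$, it follows that $\langle p\rangle=O(E)$ for any $p$ of the above class which is independent of $\epsilon$.

We also need a lower bound on $|G|+|\dot G|$. Near $s_c$, the Chester–Friedman–Ursell change of variable [12] gives $\phi=s/2+\zeta w-w^3/3$, where $\zeta(s)$ increases through zero at $s_c$. The leading uniform asymptotics is

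$$\langle p\rangle\simeq e^{s/2\epsilon}\big[a_p\,\epsilon^{1/3}\mathrm{Ai}(z)+b_p\,\epsilon^{2/3}\mathrm{Ai}'(z)\big],\qquad z=\epsilon^{-2/3}\zeta ,\tag{13}$$

with corrections of $O(\epsilon)$ to both coefficients. Here $a_p+b_pw$ is the chord of $(p/M)\,dM/dw$ through the two saddles.

For $p=1$ and $p=M$, the determinant of these coefficients is a nonzero multiple of $(M_2-M_1)/\sqrt\zeta$, which does not vanish even at $s_c$. The functions $\mathrm{Ai}$ and $\mathrm{Ai}'$ have no common zero, and their large-argument forms then give

$$|G|+|\dot G|\ge c\,\epsilon^{2/3}E$$

for some $c>0$. Away from $s_c$, ordinary steepest descent gives the stronger bound $c\,\epsilon^{1/2}E$. For $s<s_c$ this uses the fact that the two saddles contribute to $(G,\dot G)$ along the independent vectors $(1,M_1)$ and $(1,M_2)$.

Finally, take $m=n+1$ in Eq. (12). The term $k=n+1$ obeys the bound (10). The remainder is $O(\epsilon^{n+2}E)$, which is $O(\epsilon^{n+4/3})(|G|+|\dot G|)$. ∎

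For massless quarks, the leading impact factors [13] are $h_a=MH_a(u)$, where we drop a common factor proportional to $\alpha_s(Q^2)$:

$$H_L=\frac{3\pi^2u\cos\pi M}{(3+4u)(1-2M)\sin^2\pi M},\qquad H_2=\frac{2+3u}{2u}\,H_L .\tag{14}$$

The two zeros share the same value of $u$, so $A_0=0$ and $B_0=H_a$. The quotient $q_0$ depends only on $u$, and $p_1=\epsilon(2u-M)\,dq_0/du$. We obtain

$$C_a=H_a\,\gamma+\epsilon R_a\Big(\frac\gamma2-u\Big)+O(\epsilon^2)(1+|\gamma|),\qquad
R_a=\frac{H_a'\chi_0''-H_a''\chi_0'}{\chi_0'^2}.\tag{15}$$

In this equation primes denote $d/du$, and $u$ is the positive solution of $\chi_0=s$. By Eq. (8), $\chi_0'<0$ for all $u>0$. The branch point $u=1/4$ is therefore an ordinary point of $H_a$ and $R_a$.

### Comparison with the current prescription

Write $H_L(M)=\int d\tau\,\mathcal C(\tau)e^{M\tau}$, where $\tau=\ln(k^2/Q^2)$ and $k^2$ is the gluon virtuality. The function $\mathcal C$ is an off-shell cross section. It is positive and bounded, and it falls like $e^{-\tau}$ at large $\tau$.

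The prescription of Refs. [2,3,10] replaces $G(t+\tau)/G(t)$ by $U=(1+r\tau)^{\gamma/r}$, so that

$$C_L^{\rm app}=\int_{-1/r}^\infty d\tau\,\mathcal C(\tau)\,\partial_\tau U .\tag{16}$$

In terms of series, it replaces $[M^k]$ by $\gamma(\gamma-r)\cdots(\gamma-(k-1)r)$. The two choices in use are $r=\beta_0\alpha_s$ and $r=-\dot\gamma/\gamma$ [5].

**Result 3.** *Even if it is supplied with the exact $\gamma$, neither choice reproduces the leading pole of $C_L$.*

We approach the pole from the side where $\gamma\to+\infty$. The region $\tau<0$ contributes a bounded amount, since there $U$ rises from 0 to 1.

For $r=\beta_0\alpha_s$ and $\gamma>r$, positivity gives

$$C_L^{\rm app}\ge\gamma\,(1+r)^{\gamma/r-1}\int_1^\infty\mathcal C\,d\tau .$$

If $\gamma$ has a simple pole at $N=N_B$, the right-hand side grows exponentially in $1/(N-N_B)$. The singularity of $C_L^{\rm app}$ is then essential. This argument holds for any kernel.

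For $r=-\dot\gamma/\gamma$, a simple zero of $G$ in $t$ implies $\dot\gamma=-\gamma^2+O(\gamma)$, so $r=\gamma+O(1)$. Hence $\partial_\tau U/\gamma=(1+r\tau)^{O(1/\gamma)}$. For $\tau>0$ this tends to 1 and is bounded by a multiple of $1+\tau$. Dominated convergence and Fourier inversion of Eq. (14) give

$$\frac{C_L^{\rm app}}{\gamma}\to\int_0^\infty\mathcal C\,d\tau
=\frac{3\pi}{32}\int_{-\infty}^\infty\frac{\sinh\pi\nu\;d\nu}{\nu(1+\nu^2)\cosh^2\pi\nu}
=\frac34\big(2\beta(2)-1\big)\simeq0.624,\tag{17}$$

where $\beta(2)$ is Catalan's constant.

By Result 2, the true limit is $H_L+O(\epsilon)$. By Eq. (13), the leading pole lies at $s_c-s=O(\epsilon^{2/3})$. At weak coupling the true limit therefore tends to $H_L|_{M=1/2}=3\pi^3/32\simeq2.907$, which is 4.66 times larger. ∎

### Small $x$ resummed $K$-factors

The singlet evolution has a second solution $(F_2^-,F_L^-)$, associated with the small eigenvalue. Following the treatment of this eigenvalue in Ref. [2], we assume that the second solution is free of small $x$ singularities. Since $F_L$ starts at order $\alpha_s$, the ratio $\rho=F_L^-/F_2^-$ is then $O(\alpha_s)$.

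The combination of the two solutions which takes given values $F_2$, $F_L$ at $t_0=\ln(Q_0^2/\Lambda^2)$ is

$$F_a(N,t)=F_a^+(t)\,\frac{F_L-\rho F_2}{\Delta}\bigg|_{t_0}
+\frac{F_a^-(t)}{F_2^-(t_0)}\,\frac{F_2F_L^+-F_LF_2^+}{\Delta}\bigg|_{t_0},\qquad \Delta=F_L^+-\rho F_2^+ .\tag{18}$$

The $K$-factor of Ref. [1] is the inverse Mellin transform of Eq. (18), divided by its NLO counterpart. Substituting

$$F_a^+=(A_a+B_a\gamma)\,G,\qquad \frac{G(t)}{G(t_0)}=\exp\int_{t_0}^t\gamma\,dt',\tag{19}$$

determines it to all orders in the running coupling corrections. No parameter $r$ appears. Nor do we need to split $F_2^+$ into a quark distribution and a coefficient function.

The gluon evolution factor $G(t)/G(t_0)$ has its leading pole at the zero $N_B(t_0)$ of $G$. However, $F_a^+=A_aG+B_a\dot G$ is regular there, and the only denominator in Eq. (18) which can vanish is $\Delta(t_0)$. This changes the position of the leading singularity.

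**Result 4.** *For the leading-order kernel at weak coupling, the pole $N_B(t_0)$ cancels in Eq. (18). In the range covered by Result 2, the rightmost real pole generated by the evolution lies at*

$$N_*(t_0)=N_B(t_0+\delta),\qquad \delta=\frac{\arctan2\kappa}{\kappa}+O(\epsilon)=2+O(\alpha_s^{2/3}),\tag{20}$$

*where $\kappa^2=u-1/4$. At this point $\gamma=O(\alpha_s)$.*

Indeed, Eq. (15) and $\rho=O(\epsilon)$ give

$$\Delta\propto H_L\dot G+O(\epsilon)(|G|+|\dot G|).$$

Thus $\Delta$ is nonzero at the zeros of $G$, and it can vanish only where $\gamma=O(\epsilon)$.

Let $t_B$ be the largest zero of $G$ at fixed $N$. For $t>t_B$, the saddle point forms above show that $\gamma$ is positive and bounded away from zero, so $\Delta$ has no zero there.

To continue below $t_B$, apply Result 2 to $h=M^2$, whose chord is $M-u$. This gives

$$\ddot G=\dot G-uG+O(\epsilon)(|G|+|\dot G|).$$

Near $t_B$ we have $\kappa^2=O(\epsilon^{2/3})$, and $u$ varies by $O(\epsilon)$ over a $t$ interval of order one. On such an interval, up to $O(\epsilon)$,

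$$G\propto e^{t/2}\,\frac{\sin\kappa(t-t_B)}{\kappa},\qquad
\dot G\propto e^{t/2}\Big[\cos\kappa(t-t_B)+\frac{\sin\kappa(t-t_B)}{2\kappa}\Big].$$

The first zero of $\Delta$ is therefore at $t=t_B-\delta$, with $\tan\kappa\delta=2\kappa$ up to $O(\epsilon)$ in $\delta$. Inverting the function $t_B(N)$ gives Eq. (20). ∎

The evolution thus generates a term $x^{-N_*}$ in the structure functions. Its exponent is the one the gluon would have if evolved from a scale about $e^2Q_0^2$, and so it is smaller than $N_B(t_0)$. Thorne [9] already observed that $\dot G$ vanishes at a lower $N$ than $G$. Eq. (20) quantifies this shift and identifies it as the one which governs the matched structure functions.

The prescription (16) spoils the cancellation at $N_B(t_0)$. The factor $1/F_L^+(t_0)$ normalizes the rising solution in Eq. (18), up to corrections of order $\rho$. By Result 3, at $N_B(t_0)$ this factor vanishes for the first choice of $r$. For the second choice it is too large by a factor which tends to 4.66.

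### Towards phenomenology

Eq. (15) can be tested at a realistic coupling without numerical integration. For $\epsilon=1/n$ with integer $n$, the leading-twist part of Eq. (9) is the residue at $M=0$. The remaining residues are suppressed by powers of $\Lambda^2/Q^2$.

Using $\chi_0=1/M+2\zeta_3M^2+2\zeta_5M^4+\dots$, we find for $n=3,4,5$ respectively

$$G\propto\frac{t^3}{6}-2\zeta_3,\qquad G\propto\frac{t^4}{24}-\frac{8\zeta_3}{3}\,t,\qquad G\propto\frac{t^5}{120}-\frac{5\zeta_3}{3}\,t^2-2\zeta_5 .$$

The exact $F_L^+=h_L(\partial_t)G$ then follows from

$$h_L=1-\tfrac13M+2.1328M^2-0.9332M^3+3.1160M^4-1.6608M^5+\dots$$

We take $n_f=4$, so $b=25/36$. The value $t=6$ corresponds to $\alpha_s=0.25$, close to the coupling at the matching scale of Ref. [1]. The table gives $C_L$, evaluated by hand from these formulas. The last row is at the pole of $\gamma$ and gives $C_L/\gamma$ instead.

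| $N$ | $t$ | $\gamma$ | $u$ | $R_L$ | exact | $H_L\gamma$ | Eq. (15) | $r=\beta_0\alpha_s$ | $r=-\dot\gamma/\gamma$ |
|---|---|---|---|---|---|---|---|---|---|
| 0.480 | 6 | 0.536 | 0.3056 | 0.703 | 1.175 | 1.191 | 1.182 | 1.21 | 1.17 |
| 0.360 | 6 | 0.943 | 0.3556 | 0.731 | 1.718 | 1.697 | 1.718 | 2.38 | 1.64 |
| 0.288 | 6 | −3.188 | 0.3936 | 0.741 | −5.224 | −4.956 | −5.251 | – | – |
| 0.288 | 6.272 | ∞ | 0.3862 | 0.740 | 1.666 | 1.598 | 1.672 | ∞ | 0.624 |

In the first two rows, the last two columns use the series form of Eq. (16), summed to its smallest term. In the third row the terms of that series grow from the start. In the fourth row we use the limits of Result 3.

Eq. (15) is accurate to better than 0.7% at all four points, on both sides of the pole and on it. The choice $r=-\dot\gamma/\gamma$ is exact at first order in $\beta_0$, and at $N=0.48$ it is slightly closer than our first-order formula. At $N=0.36$, however, the two existing choices are off by $+39\%$ and $-5\%$. At the pole, one diverges and the other is too small by a factor 2.7. These errors pass directly into the gluon extracted from $F_L$ at $Q_0$.

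The same polynomials illustrate Result 4. For $N=0.288$, $G$ vanishes at $t=6.27$ and $F_L^+$ vanishes at $t=4.51$. The shift is 1.76, while Eq. (20) gives 1.7 with $\kappa$ evaluated at the midpoint.

### Outlook

We have shown that running coupling corrections make deep-inelastic coefficient functions affine in the resummed anomalous dimension, with regular and calculable coefficients. This removes the modelling of the gluon's scale dependence from resummed $K$-factors, and corrects their leading singularity. Implementing Eqs. (6) and (7) requires only the second zero of the kernel and derivatives of known functions. Result 1 applies equally to heavy quark impact factors.

The scope of the results differs. Result 1 holds order by order for any kernel which satisfies its hypothesis. The error bound is proved for the leading-order kernel and real $N$. Result 4 also relies on the regularity of the second solution, and it does not exclude complex zeros of $\Delta$.

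We have not evaluated the $K$-factors in $x$ space with a next-to-leading resummed kernel. The leading pole of such a kernel lies at smaller $N$ than in our table, so the percentages above should not be read as shifts of HERA or LHC predictions. Determining those shifts requires a parton fit with Eq. (3) in place of Eq. (16). Such a fit would also remove the dependence on $Q_0$.
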